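# A short proof of the $L^p$ estimate for fractional gradient PDE with VMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the interior $L^p$ estimate of Schikorra, Shieh and Spector for fractional gradient equations with $VMO$ coefficients. It uses only classical facts about singular integrals of convolution type and their commutators. No regularity theorem for elliptic equations is assumed.

## 1 Introduction

The Riesz fractional gradient, which goes back to Horváth [6], is the operator

$$D^su:=R(-\Delta)^{\frac s2}u. \tag{1.1}$$

Here $(-\Delta)^{\frac s2}$ and the vector Riesz transform $R$ are the Fourier multipliers on $\mathbb R^N$, $N\ge2$, with symbols $(2\pi|\xi|)^s$ and $i\xi/|\xi|$. In particular, $D^1$ is the usual gradient. Shieh and Spector [12] used (1.1) to formulate divergence form equations of order $2s$, with coefficients subject to

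$$\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2\qquad(x,\xi\in\mathbb R^N), \tag{1.2}$$

where $0<\lambda\le\Lambda<\infty$. Even when $s=1$, estimates in every $L^p$ require some control on the oscillation of $A$.

**Definition 1.1** *Write $b_Q$ for the average of $b$ over a cube $Q$, and set*

$$[b]_{BMO}:=\sup_Q\frac1{|Q|}\int_Q|b-b_Q|.$$

*We say that $b\in VMO(\mathbb R^N)$ if $b$ can be approximated in this seminorm by functions in $C_c^\infty(\mathbb R^N)$.*

Our purpose is to give a simpler proof of the following result [10, Theorem 1.2].

**Theorem 1.2 (Schikorra, Shieh, Spector)** *Let $s>0$, $1<p<\infty$, and let $\Omega\subset\mathbb R^N$ be open. Let $A\in VMO(\mathbb R^N;\mathbb R^{N\times N})$ satisfy (1.2), and let $G\in L^p(\mathbb R^N;\mathbb R^N)$. If $u\in H^s(\mathbb R^N)$ and*

$$\int_{\mathbb R^N}AD^su\cdot D^sv=\int_{\mathbb R^N}G\cdot D^sv\qquad\text{for all }v\in C_c^\infty(\Omega), \tag{1.3}$$

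*then $D^su\in L^p_{loc}(\Omega)$. Moreover, for each $K\subset\subset\Omega$,*

$$\|D^su\|_{L^p(K)}\le C\left(\|G\|_{L^p(\mathbb R^N)}+\|(-\Delta)^{\frac s2}u\|_{L^2(\mathbb R^N)}\right),\qquad C=C(K,\Omega,A,s,p).$$

As in the proof in [10], we take $A$ to be bounded, which follows from (1.2) when $A$ is symmetric. Remark 2.5 shows that an unbounded antisymmetric part can also be allowed.

The proof in [10] starts from the theorem of Iwaniec and Sbordone [7] that $R_iA_{ij}R_j$ is invertible on $L^p$, which rests on commutator estimates and Fredholm index theory. That theorem is localized by iterating over Sobolev exponents and nested domains. The test functions are then handled with the three-term commutator of Da Lio and Rivière. A later method [11, 13] converts fractional gradient equations into second order equations for the Riesz potential $I_{1-s}u$. For Theorem 1.2, this still leaves the second order $VMO$ theory [5, 7, 8] to be supplied.

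Our proof uses neither the Iwaniec–Sbordone theorem nor the second order theory, and it involves no iteration. We freeze the coefficients with a partition of unity *in the space of matrices*. On each piece, $A$ is uniformly close to a constant matrix, so the freezing error is controlled by a pointwise bound. What remains are commutators with convolution operators. We estimate these in a norm that is finite on $L^2$ and increases to the $L^p$ norm. One identity, (2.8), and an absorption argument then give both the integrability and the estimate. The order $s$ enters only through a mean value formula.

Several ingredients are borrowed. Freezing coefficients is Korn's device, and its combination with commutators for $VMO$ coefficients is due to Chiarenza, Frasca and Longo [3]. Splitting a commutator into a smooth part and a small part is the usual route to its compactness [15]. The algebra argument in Proposition 2.2 and the partition of unity are in the spirit of the local principles for operators that commute modulo compact ones. The norm is Peetre's $K$-functional [1]. From [10] we keep the idea of first estimating $R^*(AD^su)$, and Propositions 2.3 and 2.4 are variants of the propositions with the same numbers there. We prove the latter by deriving a mean value property of classical type [9] from Calderón's reproducing formula [2].

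## 2 Estimates and proof of the main result

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^N)$, and $[b,S]g:=bSg-S(bg)$ for a scalar function $b$. By a *singular integral* we mean a Fourier multiplier whose symbol, scalar or matrix valued, is smooth away from the origin and homogeneous of degree zero. We rely on the following classical facts. For (a) see [14, Ch. III, Theorem 6 and Ch. IV, Theorem 3], and for (b) see [4, Theorem I].

**Theorem 2.1 (Calderón, Zygmund, Mikhlin; Coifman, Rochberg, Weiss)** *Let $S$ be a singular integral and $1<q<\infty$.*

*(a) $S$ is bounded on $L^q$, with norm controlled by $N$, $q$ and the $C^N$ norm of its symbol on the unit sphere. It is the sum of a constant multiplier and a principal value convolution whose kernel is bounded by $C|x|^{-N}$.*

*(b) For $b\in BMO$, one has $\|[b,S]g\|_q\le C(S,q)[b]_{BMO}\|g\|_q$.*

Fix $2<p<\infty$. For $t>0$ and $g\in L^p+L^2$, set

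$$\|g\|_{(t)}:=\inf\{\|g_1\|_p+t\|g_2\|_2:\ g=g_1+g_2\}.$$

This norm satisfies $\|g\|_{(t)}\le\min\{\|g\|_p,\,t\|g\|_2\}$. If a linear operator $L$ on $L^p+L^2$ has norm at most $c$ on both $L^p$ and $L^2$, then

$$\|Lg\|_{(t)}\le c\|g\|_{(t)}. \tag{2.1}$$

Taking $L$ to be a multiplication operator shows that $|g|\le|\tilde g|$ implies $\|g\|_{(t)}\le\|\tilde g\|_{(t)}$. Finally,

$$\|g\|_p\le\sup_{t>0}\|g\|_{(t)}. \tag{2.2}$$

Indeed, if the supremum is finite, then nearly optimal decompositions have $g_2\to0$ in $L^2$ as $t\to\infty$, and Fatou's lemma applies to $g_1$ along a subsequence. **No constant below depends on $t$.**

Let $\mathcal M$ be the compact set of matrices $M$ with operator norm $|M|\le\|A\|_\infty$ and with $M\xi\cdot\xi\ge\lambda|\xi|^2$ for all $\xi$. The $VMO$ hypothesis enters through the next estimate.

**Proposition 2.2** *Let $S$ be a singular integral, and let $b=\psi(A)$ with $\psi:\mathcal M\to\mathbb R$ continuous. For every $\varepsilon>0$ there is $C_\varepsilon$ such that*

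$$\|[b,S]g\|_{(t)}\le\varepsilon\|g\|_{(t)}+C_\varepsilon\|g\|_2\qquad\text{for all }g\in L^2. \tag{2.3}$$

We first treat smooth functions $b$. For a high power of a cutoff, the cutoff can be retained on the right-hand side, which is why nested domains are not needed.

**Proposition 2.3** *Let $S$ be a singular integral, $\eta\in C_c^\infty(\mathbb R^N)$ and $\rho:=\eta^{2N}$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that (2.3) holds with $b=\eta$, and*

$$\|[\rho,S]g\|_{(t)}\le\varepsilon\|\rho g\|_{(t)}+C_\varepsilon\|g\|_2\qquad\text{for all }g\in L^2. \tag{2.4}$$

**Proof.** For $r:=|x-y|\le1$ we claim that

$$|\rho(x)-\rho(y)|\le C\big(r^{1/2}\rho(y)+r^N\big).$$

If $|\eta(y)|\le r^{1/2}$, then both $\rho(x)$ and $\rho(y)$ are at most $Cr^N$. Otherwise $|\eta(x)|\le C|\eta(y)|$, and the left side is at most $Cr|\eta(y)|^{2N-1}\le Cr^{1/2}\rho(y)$. This proves the claim.

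For $0<\delta<1$ put $k_\delta(z):=|z|^{\frac12-N}\chi_{\{|z|<\delta\}}$. The claim and the boundedness of $\rho$ give, for all $x\ne y$,

$$\frac{|\rho(x)-\rho(y)|}{|x-y|^N}\le Ck_\delta(x-y)\rho(y)+\frac{C_\delta}{(1+|x-y|)^N}. \tag{2.5}$$

Hence, by Theorem 2.1(a),

$$|[\rho,S]g|\le Ck_\delta*|\rho g|+C_\delta(1+|\cdot|)^{-N}*|g|.$$

Convolution with $k_\delta$ has norm at most $\|k_\delta\|_1=C\delta^{1/2}$ on both $L^p$ and $L^2$. Convolution with $(1+|\cdot|)^{-N}$ maps $L^2$ to $L^p$ by Young's inequality, because $p>2$ and this kernel lies in $L^q$ for every $q>1$. Taking $\delta$ small proves (2.4).

For $b=\eta$, the Lipschitz bound gives (2.5) with $\eta$ on the left and without the factor $\rho(y)$ on the right. The same argument then proves (2.3). ∎

**Proof of Proposition 2.2.** Let $\mathcal A$ be the vector space of bounded real functions $b$ that satisfy (2.3) for every $\varepsilon>0$. It contains the constants. It also contains each entry of $A$. To see this, write the entry as $\eta+b'$ with $\eta\in C_c^\infty$ and $[b']_{BMO}$ small. Apply Proposition 2.3 to $\eta$, and Theorem 2.1(b) with (2.1) to $b'$.

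The space $\mathcal A$ is closed under products and uniform limits, since

$$[ab,S]g=a[b,S]g+[a,S](bg),\qquad\|[b,S]g\|_{(t)}\le C\|b\|_\infty\|g\|_{(t)}.$$

As $\psi$ is a uniform limit of polynomials on $\mathcal M$, it follows that $\psi(A)\in\mathcal A$. ∎

The last estimate accounts for the restriction on the support of the test functions in (1.3).

**Proposition 2.4** *Suppose $h\in L^2$ and $g\in L^p$ satisfy $\int(h-g)(-\Delta)^{\frac s2}v=0$ for all $v\in C_c^\infty(\Omega)$. Then for each open $\Omega_1\subset\subset\Omega$,*

$$\|h-g\|_{L^\infty(\Omega_1)}\le C(\|h\|_2+\|g\|_p),\qquad C=C(\Omega_1,\Omega,s,p).$$

**Proof.** Choose a nonzero radial $\theta\in C_c^\infty(B(0,1))$ with $\hat\theta\ge0$, for instance a radial bump convolved with itself. Put $\Psi:=(-\Delta)^{\frac s2}\theta$. This function is bounded and is $O(|x|^{-N-s})$ at infinity. Since $\hat\Psi=(2\pi|\xi|)^s\hat\theta$ is radial and nonnegative, we may normalize $\theta$ so that

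$$\int_0^\infty\hat\Psi(r\xi)\,\frac{dr}r=1\qquad(\xi\neq0).$$

Fix $0<d<\operatorname{dist}(\Omega_1,\Omega^c)$. With $\theta_r:=r^{-N}\theta(\cdot/r)$ and $\Psi_r:=r^{-N}\Psi(\cdot/r)$, define

$$\kappa:=\int_0^dr^s\theta_r\,\frac{dr}r,\qquad E:=\int_d^\infty\Psi_r\,\frac{dr}r.$$

The first integral converges in $L^1$ and is supported in $\{|x|\le d\}$. The second converges in $L^q$ for every $q>1$, because $\|\Psi_r\|_q=r^{-N/q'}\|\Psi\|_q$. The normalization says that $(2\pi|\xi|)^s\hat\kappa+\hat E=1$.

Thus, for $\varphi\in C_c^\infty(\Omega_1)$, the function $v:=\kappa*\varphi$ belongs to $C_c^\infty(\Omega)$ and satisfies $(-\Delta)^{\frac s2}v=\varphi-E*\varphi$. Testing with $v$ gives

$$\left|\int(h-g)\varphi\right|=\left|\int(h-g)\,(E*\varphi)\right|\le\big(\|h\|_2\|E\|_2+\|g\|_p\|E\|_{p'}\big)\|\varphi\|_1,$$

and the result follows by duality. ∎

We now combine these estimates.

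**Proof of Theorem 1.2.** Put $f:=(-\Delta)^{\frac s2}u$ and $F:=D^su=Rf$, so that $\|F\|_2=\|f\|_2$. For $p\le2$ the theorem follows from Hölder's inequality, so let $p>2$. Set $X:=\|G\|_p+\|F\|_2$. Choose an open set $\Omega_1$ with $K\subset\subset\Omega_1\subset\subset\Omega$ and a function $\eta\in C_c^\infty(\Omega_1)$ equal to $1$ on $K$. Let $\rho:=\eta^{2N}$.

Let $R^*V=-\sum_jR_jV_j$ denote the adjoint of $R$. By (1.3), Proposition 2.4 applies to $h:=R^*(AF)$ and $g:=R^*G$. Therefore

$$\|\rho h\|_p+\|h\|_2\le CX. \tag{2.6}$$

For $M\in\mathcal M$, let $Q_M$ be the singular integral with symbol $i\xi|\xi|/(M\xi\cdot\xi)$, and let $P_M:=Q_MR^*$. The Fourier transform of $R^*(MF)$ is $|\xi|^{-2}(M\xi\cdot\xi)\hat f$. Hence $F=P_M(MF)$, that is,

$$F=P_M\big((M-A)F\big)+Q_Mh. \tag{2.7}$$

By Theorem 2.1(a), the norms of $P_M$ on $L^2$ and $L^p$ are bounded by a constant $C_0$ independent of $M\in\mathcal M$. Cover $\mathcal M$ by open balls of radius $1/(2C_0)$ centered at $M_1,\dots,M_m\in\mathcal M$. Take a continuous partition of unity $\psi_1,\dots,\psi_m$ on $\mathcal M$ subordinate to this cover. The functions $b_k:=\psi_k(A)$ satisfy

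$$0\le b_k\le1,\qquad\sum_{k=1}^mb_k=1,\qquad b_k|M_k-A|\le\frac{b_k}{2C_0}.$$

Fix $k$, and abbreviate $b=b_k$, $P=P_{M_k}$, $Q=Q_{M_k}$ and $V=(M_k-A)F$. Multiplying (2.7) by $b\rho$ gives

$$b\rho F=P(b\rho V)+[b,P](\rho V)+b[\rho,P]V+b\rho Qh. \tag{2.8}$$

By (2.1) and the choice of the partition,

$$\|P(b\rho V)\|_{(t)}\le C_0\|b\rho V\|_{(t)}\le\tfrac12\|b\rho F\|_{(t)}.$$

Since $|V|\le2\|A\|_\infty|F|$, estimates (2.3) and (2.4) with $\varepsilon$ sufficiently small give

$$\|[b,P](\rho V)\|_{(t)}+\|b[\rho,P]V\|_{(t)}\le\frac1{4m}\|\rho F\|_{(t)}+CX.$$

Since $\rho Qh=Q(\rho h)+[\rho,Q]h$, estimates (2.4) and (2.6) give

$$\|b\rho Qh\|_{(t)}\le C\big(\|\rho h\|_{(t)}+\|h\|_2\big)\le CX.$$

All these norms are finite because $F\in L^2$. We may therefore absorb the first term on the right of (2.8) and sum over $k$ to obtain

$$\|\rho F\|_{(t)}\le\sum_{k=1}^m\|b_k\rho F\|_{(t)}\le\tfrac12\|\rho F\|_{(t)}+CX.$$

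Thus $\|\rho F\|_{(t)}\le CX$ for every $t>0$. By (2.2),

$$\|D^su\|_{L^p(K)}\le\|\rho F\|_p\le CX.\qquad∎$$

**Remark 2.5** Condition (1.2) bounds only the symmetric part $A_0$ of $A$. The following supplement covers an unbounded antisymmetric part $B:=A-A_0\in VMO$, a case not treated by the proof in [10].

By the John–Nirenberg inequality, $w:=(1+|B|)(1+|x|)^{-N}$ lies in $L^q$ for all $1<q<\infty$. Put $Z:=\sum_{i,j}[B_{ij},R_i]F_j$, so that $\|Z\|_2\le C\|f\|_2$ by Theorem 2.1(b). We have

$$\int BF\cdot D^sv=\int Z\,(-\Delta)^{\frac s2}v\qquad(v\in C_c^\infty).$$

Indeed, if $\hat f\in C_c^\infty(\mathbb R^N\setminus\{0\})$, then $Z=R^*(BF)$ because $\sum_{i,j}B_{ij}R_iR_jf=0$. Both sides are continuous in $f\in L^2$, since $|B||D^sv|\le Cw\in L^2$.

Now run the proof with $A_0$ in place of $A$ and with $h:=R^*(A_0F)+Z$. Then (2.6) still holds, and (2.8) gains the term $-b\rho QZ$. By (2.4), this term has norm at most $C\|\rho Z\|_{(t)}+CX$. It can be absorbed once we know that, for $L=[B_{ij},R_i]$ and every $\varepsilon>0$,

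$$\|\rho Lg\|_{(t)}\le\varepsilon\|\rho g\|_{(t)}+C_\varepsilon\|g\|_2\qquad(g\in L^2).$$

Write $\rho Lg=L(\rho g)+[\rho,L]g$. The first term is handled by the splitting $B_{ij}=\eta+b'$ from the proof of Proposition 2.2, which does not require boundedness.

The kernel of $[\rho,L]$ is bounded by $C|B(x)-B(y)||\rho(x)-\rho(y)||x-y|^{-N}$. It vanishes unless $x$ or $y$ lies in $\operatorname{supp}\rho$. In that case $(1+|x|)(1+|y|)\le C(1+|x-y|)$, and so $|B(x)-B(y)|\le Cw(x)w(y)(1+|x-y|)^N$. Hence (2.5) gives

$$|[\rho,L]g|\le Cw\,\big(k_\delta*(w|\rho g|)\big)+C_\delta\, w\int w|g|.$$

The last term has $L^p$ norm at most $C_\delta\|w\|_p\|w\|_2\|g\|_2$. By the inequalities of Hölder and Young, the map $\phi\mapsto w\,(k_\delta*(w\phi))$ has norm at most $\|w\|_{2Np}^2\|k_\delta\|_{(Np)'}$ on both $L^2$ and $L^p$. This tends to zero with $\delta$ because $p>2$, which proves the required estimate.
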